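\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariant tori and their stable manifolds]{Computing invariant tori
and their stable manifolds by the parameterization method:\\
quadratic convergence without smoothing\\ and without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

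\begin{abstract}
We give an algorithm that computes an attracting invariant torus of an
analytic map, the stable manifolds of its points, and the dynamics on both.
The dimension and codimension are arbitrary, the motion on the torus may be
phase-locked, and the normal rates may be resonant.

We prove an a-posteriori theorem. From a non-degenerate guess of class $C^r$,
$r>1$, whose error is small in the supremum norm, the algorithm converges
quadratically to an exact solution, which is again of class $C^r$. The
iteration involves no smoothing. The earlier theorem of Yao and de la Llave,
for circles of two-dimensional maps, requires $r\ge4$, loses two derivatives
and relies on a Nash--Moser scheme.

Our theorem covers every normally attracting circle with trivial normal bundle.
Examples show that, in two dimensions, neither its rate conditions nor the
exponent in its error bound can be improved.
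\end{abstract}

\maketitle

\section{Introduction}

An attracting invariant torus and the stable manifolds of its points determine
the long-term behavior of all nearby orbits. The torus carries the asymptotic
motions, and the stable manifolds tell which motion each orbit follows. The
parameterization method \cite{CFL,H16} computes these objects by solving a
functional equation. For a circle of a two-dimensional analytic map $f$, Yao
and de la Llave \cite{YLa}, building on \cite{HL13}, use the equation
\begin{equation}\label{inv2d}
f(W(\theta,s))=W(a(\theta),\lambda(\theta)s).
\end{equation}
The internal dynamics $a$ is one of the unknowns and may have attracting
periodic orbits. The solution $W$ is analytic in $s$, but in general it has only
finitely many derivatives in $\theta$.

Their main result \cite[Theorem 4]{YLa} starts from an approximate solution of
class $C^{m+2}$ in $\theta$, $m\ge2$, which satisfies rate conditions of order
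$m+2$ and has a small error in $C^{m-2}$. It produces an exact solution of class
$C^m$, as the limit of quasi-Newton steps alternated with smoothings. The order
of convergence is less than $2$.

Theorem~\ref{main} below, which uses a different iterative step, improves this
result as follows.
\begin{itemize}
\item Every real regularity $r>1$ is allowed, instead of $r=m+2\ge4$.
\item A guess of class $C^r$ leads to a solution of class $C^r$, instead of
$C^{r-2}$. The error needs to be small only in $C^0$.
\item There is no smoothing, and the errors satisfy $\eps_{j+1}\le C\eps_j^2$.
\item The rate conditions are pointwise and may be checked on any iterate. For
\eqref{inv2d} they are sharp, up to the case of equality.
\item The torus may have any dimension and codimension, and no non-resonance
condition is imposed.
\end{itemize}

\begin{remark}
The first item enlarges the class of maps that can be treated. A phase-locked
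circle typically loses its derivatives gradually as parameters change, so that it
ceases to be $C^4$ while still normally hyperbolic. The computations in
\cite{YLb} enter this regime. Theorem~\ref{main} applies for as long as the
circle is normally attracting (Proposition~\ref{all}). The last item addresses
the extension to higher dimensions with normal resonances, which is left open in
\cite{YLa,YLb}.
\end{remark}

\subsection{Description of the Method}

Let $K=W(\cdot,0)$ parameterize the torus. A Newton method expands
$K(a+\Delta_a)$ to first order in $\Delta_a$. This brings in $DK$, so that the
new approximation has one derivative fewer than the old one. Moreover, for
$1<r<2$ the remainder of the expansion is only $O(|\Delta_a|^r)$.

We never linearize in $a$. The new internal dynamics is obtained by projecting
$f(K(\theta))$ exactly onto the current torus, along the approximate stable
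directions $N=\partial_sW(\cdot,0)$. The error that remains points along $N$,
and we remove it to first order by moving the torus along $N$. Then we make a
Newton step for the stable manifolds, keeping $K$ and $a$ fixed. The formulas for
the corrections contain no derivative with respect to $\theta$.

As a result, the $C^r$ norm of the iterates grows at most exponentially, while
the error is squared at each step. Interpolation gives convergence in $C^t$ for
every $t<r$. To recover $C^r$ for the limit we use a cancellation. Since the
torus only moves along $N$, the class of $DK$ modulo $N$ converges in $C^{r-1}$.
The rest of $DK$ is determined by a linear cohomological equation.

\subsection{Some Remarks on Comparison with Other Results}

\begin{itemize}
\item The persistence and smoothness of normally hyperbolic manifolds and of
their stable foliations, under rate conditions like ours, are classical
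\cite{Fen72,Fen77,HPS}. We claim no novelty for these geometric facts. Our
contribution is a quadratically convergent method, with a-posteriori estimates,
that needs no additional regularity.

\item A-posteriori existence theorems are proved in \cite{BLZ,CZ}. They also
cover manifolds of saddle type and finitely smooth systems, and \cite{CZ} has
explicit constants. They rest on the graph transform, which converges linearly,
and they do not solve the conjugacy equation for $W$.

\item Fast convergence is known when the internal dynamics is a prescribed
rotation \cite{HL06,CCL,CH}. In that case the unknowns are not composed with an
unknown map of the torus. For unknown internal dynamics, Canadell and Haro
\cite[Chapter 5]{H16} developed a Newton-like numerical method that corrects
first the torus and then the bundles. We borrow this order of operations. Their
step uses $DK$, as does the one in \cite{YLa}. To our knowledge, \cite{YLa} is
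the only earlier theorem on fast convergence for \eqref{inv2d}.

\item Projecting along a transversal bundle is the basic operation of the graph
transform; see \cite{HPS} and, for algorithms, \cite{BOV}. Absorbing resonances
in a polynomial dynamics comes from \cite{CFL,HL06}, and is related to
non-stationary normal forms \cite{GK,Kal}. Interpolating between a growing high
norm and a rapidly decreasing low norm goes back to \cite{Mos}.
\end{itemize}

\begin{remark}
We analyze the iteration in function spaces. We do not study discretization
errors, and we do not compute numerical values of the constants.
\end{remark}

\subsection{Organization of the Paper}

Section~\ref{setup} introduces the equation, and Section~\ref{algorithm} derives
the algorithm. Section~\ref{spaces} collects the function spaces and standard
inequalities. The main theorem is stated in Section~\ref{result} and proved in
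Section~\ref{proof}; the proof uses no result of \cite{YLa}.
Appendix~\ref{appendix} discusses the scope and the optimality of the theorem.

\section{Setup of the Problem}\label{setup}

\subsection{The Invariance Equation}

Let $\T=\R/\mathbb Z$. The phase space $\mathcal M$ is a product of $d+n$
factors, each equal to $\T$ or $\R$, and $f$ is a real analytic map from an open
subset of $\mathcal M$ to $\mathcal M$. The difference of two nearby points of
$\mathcal M$, of its complexification, or of $\T^d$ is regarded as a vector. We
write $|\cdot|$ for Euclidean norms and the induced operator norms.

Fix $\delta>0$ and an integer $L\ge1$, and let $B=\{s\in\C^n:|s|<\delta\}$. The
unknown is a triple $u=(W,a,\Lambda)$, where
\begin{itemize}
\item $W$ maps $\T^d\times B$ to the complexification of $\mathcal M$, is
holomorphic in $s$, and is real for real $s$;
\item $a$ maps $\T^d$ to itself;
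\item $\Lambda(\theta,\cdot):\C^n\to\C^n$ is a real polynomial of degree at most
$L$, with $\Lambda(\theta,0)=0$.
\end{itemize}
With $R(\theta,s)=(a(\theta),\Lambda(\theta,s))$, the invariance equation is
\begin{equation}\label{inv}
\F[u]:=f\circ W-W\circ R=0 .
\end{equation}
For $d=n=L=1$ this is \eqref{inv2d}. We write $g^\circ=g(\cdot,0)$ for any
function $g(\theta,s)$, and we attach to each triple the functions
\[
K=W^\circ,\quad N=(\partial_sW)^\circ,\quad \lambda=(\partial_s\Lambda)^\circ,
\quad P=(DK\,|\,N),\quad J=Df\circ W .
\]

\subsection{Underdetermination and Admissible Corrections}

Solutions of \eqref{inv} can be reparameterized, so we have to restrict the
corrections. We fix, once and for all, a $(d+n)\times d$ matrix function
$T(\theta)$ such that $(T\,|\,N)$ is invertible. It need not be tangent to the
torus. Define $\nu$ and $\nu'$ by
\[
(T\,|\,N)^{-1}=\begin{pmatrix}\nu\\ \nu'\end{pmatrix},\qquad\text{so that}\quad
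\nu T=I,\quad \nu N=0,\quad \nu'T=0,\quad \nu'N=I,
\]
and put
\[
A=(\nu\circ a)J^\circ T,\qquad A'=(\nu'\circ a)J^\circ T,\qquad Q=\nu\,DK .
\]
A correction $\zeta=(\Delta,\Theta)$ of $(W,\Lambda)$ is \emph{admissible} if
\begin{equation}\label{adm}
\zeta=\zeta_1+\dots+\zeta_L+(\Delta_>,0),\qquad \zeta_i=(T\xi_i,\Theta_i),
\end{equation}
where $\xi_i(\theta,s)\in\C^d$ and $\Theta_i(\theta,s)\in\C^n$ are homogeneous
polynomials of degree $i$ in $s$, and $\Delta_>=O(|s|^{L+1})$. Admissible
corrections form a linear space, which is closed under uniform limits and does
not depend on $u$.

\subsection{Rates and Stable Manifolds of Points}

For a matrix function $G$ on $\T^d$, let
$G^{[j]}=(G\circ a^{j-1})\cdots(G\circ a)\,G$, where $a^j$ is the $j$-th iterate
of $a$. We measure expansion and contraction along the torus by
\[
\omega_j^+(\theta)=\max(1,|Da^j(\theta)|),\qquad
\omega_j^-(\theta)=\max(1,|Da^j(\theta)^{-1}|).
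\]
A solution satisfies $f^j\circ W=W\circ R^j$. Hence $K(\T^d)$ is invariant, the
leaf $W(\theta,\cdot)$ is sent into the leaf $W(a(\theta),\cdot)$, and
$\lambda^{[j]}$ is the linearized dynamics along the leaves. Under the rate
conditions of Section~\ref{result}, the torus is normally attracting and the
leaves are the local stable manifolds of its points in the sense of \cite{HPS}.

\section{The Algorithm}\label{algorithm}

Let $u$ be an approximate solution, with error $E=\F[u]$. This section contains
only the algebra. The equations are shown to be uniquely solvable in
Section~\ref{proof}. By uniqueness, their solutions are real.

\subsection{Correcting the Torus and the Internal Dynamics}

For each $\theta$, let $(\hat a(\theta),e(\theta))\in\T^d\times\R^n$ be the
solution near $(a(\theta),0)$ of
\begin{equation}\label{proj}
f(K(\theta))=K(\hat a(\theta))+N(\hat a(\theta))\,e(\theta).
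\end{equation}
Next, find $\gamma:\T^d\to\R^n$ such that
\begin{equation}\label{gamma}
\gamma\circ\hat a=\lambda\gamma+e ,
\end{equation}
and set $\tilde u=(W+N\gamma,\hat a,\Lambda)$ and $\tilde E=\F[\tilde u]$. Each
leaf is translated rigidly, so $W-K$ does not change. By \eqref{proj} and
\eqref{gamma},
\[
(K+N\gamma)\circ\hat a=f\circ K+(N\circ\hat a)\lambda\gamma .
\]
Since $(\partial_sE)^\circ=J^\circ N-(N\circ a)\lambda$, Taylor's formula for $f$
gives
\begin{equation}\label{E0}
\tilde E^\circ=\int_0^1(1-\tau)D^2f(K+\tau N\gamma)[N\gamma,N\gamma]\,d\tau
+\big((\partial_sE)^\circ+(N\circ a-N\circ\hat a)\lambda\big)\gamma .
\end{equation}
Every term is a product of two small factors, as soon as $N$ is Lipschitz.

\subsection{Correcting the Stable Manifolds}\label{leaves}

The derivative of $\F$ with respect to $(W,\Lambda)$ at a triple $u$ is
\[
\LL_u(\Delta,\Theta)=J\Delta-\Delta\circ R-(\partial_sW\circ R)\,\Theta .
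\]
Given $g$ with $g^\circ=0$, we look for an admissible solution of
$\LL_u\zeta=g$. In the notation of \eqref{adm}, we have
$\LL_u(\Delta_>,0)=O(|s|^{L+1})$ and
\[
\LL_u\zeta_i=J^\circ T\xi_i-(T\circ a)\,\xi_i(a,\lambda s)-(N\circ a)\Theta_i
+O(|s|^{i+1}).
\]
So the equation is triangular in the degree. Let $g_i$ be the part of degree $i$
of $g-\LL_u(\zeta_1+\dots+\zeta_{i-1})$, and let
$g_>=g-\LL_u(\zeta_1+\dots+\zeta_L)$. Multiplying the part of degree $i$ by
$\nu\circ a$ and by $\nu'\circ a$, we find that $\LL_u\zeta=g$ is equivalent to
\begin{align}
\xi_i&=A^{-1}\big(\xi_i(a,\lambda s)+(\nu\circ a)g_i\big),&&1\le i\le L,
\label{xi}\\
\Theta_i&=A'\xi_i-(\nu'\circ a)g_i,&&1\le i\le L,\label{Theta}\\
\Delta_>&=J^{-1}\big(\Delta_>\circ R+g_>\big).\label{tail}
\end{align}
The terms that could be resonant go into $\Lambda$ through the explicit formula
\eqref{Theta}.

\subsection{One Iteration of the Algorithm}

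\begin{algo}\label{alg}
Given $u=(W,a,\Lambda)$:
\begin{enumerate}
\item Find $\hat a$ and $e$ from \eqref{proj}.
\item Find $\gamma$ from \eqref{gamma}. Set $\tilde u=(W+N\gamma,\hat a,\Lambda)$
and $\tilde E=\F[\tilde u]$.
\item Find the admissible solution $\zeta=(\Delta,\Theta)$ of
$\LL_{\tilde u}\zeta=\tilde E^\circ-\tilde E$ from \eqref{xi}--\eqref{tail}.
\item Return $\hat u=(W+N\gamma+\Delta,\ \hat a,\ \Lambda+\Theta)$.
\end{enumerate}
\end{algo}

Step 1 is a system of $d+n$ scalar equations for each $\theta$. Equations
\eqref{gamma}, \eqref{xi} and \eqref{tail} are cohomological equations of the
type used in \cite{YLa,YLb}:
\begin{equation}\label{coho}
\phi(\theta)=\ell(\theta)\,\phi(b(\theta))+\eta(\theta).
\end{equation}
Here $\phi$ takes values in a Banach space, $\ell(\theta)$ is a bounded operator
on it, and $b$ is $\hat a$ or $\hat a^{-1}$. The formal solution is
\begin{equation}\label{series}
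\phi=\sum_{j\ge0}\ell_j\,(\eta\circ b^j),\qquad
\ell_j=\ell\,(\ell\circ b)\cdots(\ell\circ b^{j-1}).
\end{equation}

\section{Scale of Banach Spaces}\label{spaces}

\subsection{The Spaces}

Let $t=p+\alpha$, with $p\ge0$ an integer and $0\le\alpha<1$. We denote by $C^t$
the usual space of Banach-valued functions with $p$ continuous derivatives, the
last of which is $\alpha$-H\"older if $\alpha>0$. Its norm is $\|\cdot\|_t$. The
top seminorm $[\phi]_t$ is $\|D^p\phi\|_0$ if $\alpha=0$, and the H\"older
constant of $D^p\phi$ otherwise. The norm is equivalent to
$\|\phi\|_0+[\phi]_t$.

A function of $(\theta,s)$ is viewed as a function of $\theta$ with values in the
space $\mathcal A$ of bounded holomorphic maps on $B$, with the supremum norm.
Thus $W\circ a$ means $(\theta,s)\mapsto W(a(\theta),s)$. Taylor coefficients in
$s$ are bounded linear functions on $\mathcal A$.

For $t\ge1$ and a map $b$ with values in $\T^d$ or $\mathcal M$, we set
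$\|b\|_t=\|Db\|_{t-1}$. The set $\X^t$ consists of the triples of class $C^t$,
and
\[
\|u\|_t=\|K\|_t+\|W-K\|_t+\|a\|_t+\|\Lambda\|_t .
\]
The difference of two nearby triples is vector-valued, and $\|u-u'\|_t$ denotes
its full $C^t$ norm, for any $t\ge0$.

\begin{remark}\label{norms}
The norm $\sum_j\|g^{(j)}\|_{C^t}\delta^j$ used in \cite{YLa} dominates ours at
radius $\delta$, and is dominated by ours at any larger radius. The two scales
thus agree up to an arbitrarily small change of $\delta$.
\end{remark}

\subsection{Basic Inequalities}

The following inequalities are standard; see \cite[Appendix A]{Hor} and
\cite{LO}. For Banach-valued functions, (I1) reduces to the scalar case by
applying linear functionals. The others follow from (I1), the product and chain
rules, and Cauchy's estimates.

\begin{lemma}
For functions on a torus or a ball, the following hold, with constants depending
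on the domain, the exponents and $C_0$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $\|w\|_{(1-\tau)t_1+\tau t_2}\le C\|w\|_{t_1}^{1-\tau}\|w\|_{t_2}^\tau$ for
$0\le\tau\le1$.
\item $\|vw\|_t\le C(\|v\|_0\|w\|_t+\|v\|_t\|w\|_0)$, for any bounded bilinear
product.
\item Let $\|Db\|_0\le C_0$. Then $\|w\circ b\|_t\le C\|w\|_t$ for $t\le1$, and
$\|w\circ b\|_t\le C(\|w\|_t+\|w\|_1\|Db\|_{t-1})$ for $t\ge1$.
\item Let $\|Dw\|_0\le C_0$, and let $\Psi$ be a map between Banach spaces that is
holomorphic and bounded by $C_0$ on the $C_0^{-1}$-neighborhood of the range of
$w$. Then $\|\Psi\circ w\|_t\le C(1+\|Dw\|_{t-1})$ for $t\ge1$.
\item If $b$ is a diffeomorphism with $\|Db\|_0,\|(Db)^{-1}\|_0\le C_0$, then
$\|D(b^{-1})\|_{t-1}\le C\|Db\|_{t-1}$ for $t\ge1$.
\end{enumerate}
\end{lemma}

We use them through the following terminology. Fix $r>1$. The letter $H\ge1$ will
stand for a bound on the $C^r$ norm of the current iterate, and constants are
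independent of $H$.

\begin{definition}
A function $w$ is \emph{tame} if $\|w\|_1\le C$ and $\|w\|_r\le CH$. A linear
operator $\mathcal S$ is \emph{tame} if
\begin{equation}\label{tame}
\|\mathcal S\eta\|_t\le
\begin{cases}
C_t\|\eta\|_t,&0\le t\le1,\\
C_t(\|\eta\|_t+H\|\eta\|_1),&1<t\le r.
\end{cases}
\end{equation}
\end{definition}

The operations in (I2)--(I5) take tame functions to tame functions, and so do
tame operators. Multiplication by a tame function and composition on the right
with a tame map are tame operators. Sums and products of tame operators are tame.
Finally, by (I1), a tame vector-valued function satisfies
\begin{equation}\label{small}
\|w\|_t\le C_tH\|w\|_0^{1-t/r},\qquad 0\le t\le r .
\end{equation}

\section{Statement of the Analytical Result}\label{result}

\begin{definition}
Let $r>1$ be real. A triple $u\in\X^r$, together with $T\in C^r$, satisfies
\emph{Condition~$(r)$} with \emph{condition numbers} $M\ge1$, $\rho>0$,
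$k\in\mathbb N$ and $\kappa,\mu\in(0,1)$ if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item The map $f$ extends holomorphically to the complex $\rho$-neighborhood of
$W(\T^d\times B)$, and $|Df|,|(Df)^{-1}|\le M$ there.
\item The map $a$ is a diffeomorphism, $\|\Lambda\|_0\le\kappa\delta$, and the
matrices $Da$, $\lambda$, $P$ and $(T\,|\,N)$ have inverses bounded by $M$.
\item At every point of $\T^d$,
\begin{align}
|\lambda^{[k]}|\,(\omega_k^-)^r&\le\mu,\label{R1}\\
|\lambda^{[k]}|\,|(Da^k)^{-1}|\,(\omega_k^+)^r&\le\mu,\label{R2}\\
|\lambda^{[k]}|^{L+1}\,|(\lambda^{[k]})^{-1}|\,(\omega_k^+)^r&\le\mu.\label{R3}
\end{align}
\item $\|u\|_r\le M$ and $\|T\|_r\le M$.
\end{enumerate}
\end{definition}

Inequality \eqref{R1} expresses normal attraction of order $r$, and \eqref{R2} is
the usual bunching condition for a $C^r$ stable bundle. Given \eqref{R1},
inequality \eqref{R3} holds for all large $L$. A suitable $T$ always exists: one
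can take a smooth approximation of $DK$ or, if $d=n=1$, rotate $N$ by a right
angle.

From now on, $C$ and $c$ denote positive constants that depend only on
$d,n,L,r,\delta$ and the condition numbers. A subscript $t$ or $j$ indicates an
additional dependence.

\begin{theorem}\label{main}
Let $r>1$, and let $u_0$ satisfy Condition~$(r)$. There is $\eps_*>0$, depending
only on $d,n,L,r,\delta$ and the condition numbers, such that the following hold
if
\[
\eps:=\|\F[u_0]\|_0\le\eps_* .
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item Algorithm~\ref{alg} can be iterated indefinitely from $u_0$. The iterates
$u_j$ belong to $\X^r$, and
\[
\|\F[u_{j+1}]\|_0\le C\|\F[u_j]\|_0^2 .
\]
\item The iterates converge to a solution $u_*$ of \eqref{inv}, and
\[
\|u_j-u_*\|_t\le C_t\,(C\eps)^{(1-t/r)2^j},\qquad 0\le t<r,\quad j\ge0 .
\]
\item $\|u_*-u_0\|_t\le C_t\|\F[u_0]\|_t$ for $0\le t\le r-1$.
\item The solution belongs to $\X^r$, with $\|u_*\|_r\le C$, and it satisfies
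Condition~$(r)$ with modified condition numbers.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=n=L=1$, hypothesis (H3) is the single inequality
\begin{equation}\label{R2d}
|\lambda^{[k]}(\theta)|\,\max\big(|Da^k(\theta)|,|Da^k(\theta)|^{-1}\big)^r\le\mu .
\end{equation}
Indeed, \eqref{R2} follows from \eqref{R3} where $|Da^k|\ge1$, and from
\eqref{R1} elsewhere. Condition-0 of \cite{YLa} requires
$\|\lambda\|_0\|D(a^{\pm1})\|_0^{m+2}\le1$ on a ball around $u_0$, hence with
strict inequality at $u_0$. So it implies \eqref{R2d} with $k=1$ and $r=m+2$. The
invertibility of $Da$, $\lambda$ and $P$ is also assumed in
\cite[Section 3]{YLa}, and (H1) holds for an analytic diffeomorphism when
$\delta$ is small. In the setting of \cite[Theorem 4]{YLa} we therefore obtain a
solution of class $C^{m+2}$ rather than $C^m$ (see also Remark~\ref{norms}).
\end{remark}

\begin{remark}
The statement in \cite{YLa} includes the bound
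$\|u_*-u_0\|_m\le C\|\F[u_0]\|_{m-2}$. Section~\ref{exponent} shows that this
bound cannot hold with a constant that depends only on the condition numbers.
Parts (b) and (c) are uniform substitutes for it.
\end{remark}

\section{Proof of the Analytical Result}\label{proof}

We fix $r_0=\frac12(1+\min(r,2))$ and $\sigma=1-r_0/r$. Then $1<r_0<r$ and
$\sigma>0$. The iterates will stay in a small $C^{r_0}$ neighborhood of $u_0$.

\subsection{Estimates for the Cohomological Equation}

The next lemma is a quantitative linear version of the $C^r$ section theorem of
\cite{HPS}. What matters for us is that the bound is linear in $H$.

\begin{lemma}\label{lemcoho}
Let $0\le t\le r$. Assume that $\|b\|_{r_0},\|\ell\|_1\le C_0$ and, if $t>1$,
that $\|b\|_t,\|\ell\|_t\le C_0H$. Assume that, for some $k'\ge1$ and $\mu'<1$,
\begin{equation}\label{cohorate}
|\ell_{k'}(\theta)|\max(1,|Db^{k'}(\theta)|)^t\le\mu'\qquad\text{for all }\theta .
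\end{equation}
Then, for $\eta\in C^t$, equation \eqref{coho} has a unique continuous solution
$\phi=\mathcal S\eta$. It belongs to $C^t$ and satisfies the inequality
\eqref{tame} for this $t$, with a constant depending also on $C_0,k',\mu'$. If the
hypotheses hold for $t=r$, then $\mathcal S$ is a tame operator.
\end{lemma}

\begin{proof}
The hypotheses for $t$ imply those for all smaller exponents. Let
$\mathcal T\phi=\ell\,(\phi\circ b)$. By (I2) and (I3), the pair
$(\ell_{k'},b^{k'})$ satisfies the same bounds as $(\ell,b)$, with a larger $C_0$.
Since
\[
(I-\mathcal T)^{-1}=(I+\mathcal T+\dots+\mathcal T^{k'-1})(I-\mathcal T^{k'})^{-1},
\]
we may assume $k'=1$. Then $\|\mathcal T\phi\|_0\le\mu'\|\phi\|_0$, which gives
uniqueness and the case $t=0$. With $\mu''=(1+\mu')/2$, we claim that
\begin{equation}\label{LY}
[\mathcal T\phi]_t\le\mu''[\phi]_t+
\begin{cases}
C_t\|\phi\|_0,&0<t\le1,\\
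C_tH\|\phi\|_1,&t>1.
\end{cases}
\end{equation}

Write $t=p+\alpha$. The derivative $D^p(\mathcal T\phi)$ is a sum of terms
\[
D^i\ell\,(D^q\phi\circ b)[D^{i_1}b,\dots,D^{i_q}b],\qquad
i+i_1+\dots+i_q=p,\quad i_1,\dots,i_q\ge1 .
\]
The only term with $q=p$ is $\ell\,(D^p\phi\circ b)[Db,\dots,Db]$. If $\alpha=0$,
it is bounded by $\mu'[\phi]_t$. If $\alpha>0$, we expand the increment of each
term between two points $x,y$ as a sum in which one factor is incremented at a
time. The principal contribution is
\[
\ell(x)\big(D^p\phi(b(x))-D^p\phi(b(y))\big)[Db(x),\dots,Db(x)] .
\]
For $|x-y|\le h$ we have $|b(x)-b(y)|\le(|Db(x)|+C_0h^{r_0-1})|x-y|$. The
principal contribution is then at most
$(\mu'+Ch^{\alpha(r_0-1)})[\phi]_t|x-y|^\alpha$. We fix $h$ so that the
coefficient is at most $(\mu'+\mu'')/2$. For $|x-y|>h$ the contribution is at most
$Ch^{-\alpha}\|\phi\|_p|x-y|^\alpha$.

If $t\le1$, the remaining contributions to $[\mathcal T\phi]_t$ are bounded by
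$C\|\ell\|_1\|\phi\|_0$, and \eqref{LY} follows. If $t>1$, each of them is bounded
by
\[
C\|\ell\|_{t'}\|\phi\|_{t''}\|b\|_{t_1}\cdots\|b\|_{t_q},
\]
where $t''<t$ and $(t',t'',t_1,\dots,t_q)$ is obtained from
$(i,q,i_1,\dots,i_q)$ by adding $\alpha$ to one entry. Both for $q=0$ and for
$q\ge1$,
\[
(t'-1)_++(t''-1)_++\sum_l(t_l-1)\le t-1 .
\]
We interpolate each factor between $C^1$ and $C^t$. With
$\tau=(t''-1)_+/(t-1)<1$, the product is at most
$C_t\|\phi\|_t^\tau(H\|\phi\|_1)^{1-\tau}$. When $\alpha>0$, the term
$h^{-\alpha}\|\phi\|_p$ has a bound of the same form. By Young's inequality, the
sum of these terms is at most $\frac12(\mu''-\mu')[\phi]_t+C_tH\|\phi\|_1$. This
proves \eqref{LY}.

Apply \eqref{LY} to $\phi=\mathcal T^j\eta$ and sum over $j$. For $t\le1$ we get
$\sum_j\|\mathcal T^j\eta\|_t\le C_t\|\eta\|_t$. Using this with exponent $1$, we
get $\sum_j\|\mathcal T^j\eta\|_t\le C_t(\|\eta\|_t+H\|\eta\|_1)$ for $t>1$. So
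\eqref{series} converges absolutely in $C^t$, with the stated bound.
\end{proof}

\subsection{Non-degeneracy near the Initial Guess}

We can write $\F[u]=\Psi\circ z_u$, where
\[
z_u=(W,\,W\circ a,\,\Lambda),\qquad \Psi(v,w,g)=f\circ v-w\circ g,
\]
and $v,w,g$ are holomorphic maps on $B$. By (H1), (H2) and (H4), if $\eps$ is
small, $\Psi$ is holomorphic and bounded on the balls of some radius $2c_0$ around
the points $z_{u_0}(\theta)$. Define the convex set
\[
\U=\{u\in\X^{r_0}:\|u-u_0\|_{r_0}\le\beta\}.
\]
On $\U$ we have $\|z_u-z_{u'}\|_0\le C\|u-u'\|_0$, because $W$ is Lipschitz in
$\theta$. We take $\beta$ so small that $\|z_u-z_{u_0}\|_0\le c_0$ on $\U$. Then
(I4) applies to $\Psi$ and to its derivatives, and
\begin{equation}\label{Lip}
\|\F[u]-\F[u']\|_0\le C\|u-u'\|_0,\qquad \|\F[u]\|_{r_0}\le C,\qquad u,u'\in\U .
\end{equation}

\begin{lemma}\label{lemU}
There are $\beta>0$ and $k_1\in\mathbb N$, depending on the same quantities as
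$C$, with the following property. If $\eps\le\beta$, every $u\in\U$ satisfies
\textup{(H1)--(H3)} with the numbers $2M$, $\rho/2$, $k$,
$\kappa_1=(1+\kappa)/2$ and $\mu_1=(1+\mu)/2$. Moreover $|Q^{-1}|,|A^{-1}|\le C$,
and
\begin{align}
|\lambda^{[k_1]}|\,|(A^{[k_1]})^{-1}|\,
\max\big((\omega_{k_1}^+)^r,(\omega_{k_1}^-)^{r-1}\big)&\le\tfrac12,\label{rateA}\\
|\lambda^{[k_1]}|^{L+1}\,|((J^\circ)^{[k_1]})^{-1}|\,(\omega_{k_1}^+)^r
&\le\tfrac12.\label{rateJ}
\end{align}
\end{lemma}

\begin{proof}
The matrices in (H2) and (H3) differ from those of $u_0$ by at most
$C\beta^{r_0-1}$. The map $a$ is a local diffeomorphism homotopic to $a_0$, hence
a diffeomorphism. This gives the first assertion for small $\beta$. The matrix
$(T\,|\,N)^{-1}P$ is block triangular with diagonal blocks $Q$ and $I$, so
$|Q^{-1}|\le C$.

Let $E=\F[u]$. By \eqref{Lip} and (I1), $\|E\|_1\le C\beta^{1-1/r_0}$.
Differentiating the definition of $E$ at $s=0$ gives
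\begin{equation}\label{red1}
J^\circ P=(P\circ a)\operatorname{diag}(Da,\lambda)+O(\|E\|_1).
\end{equation}
Multiply by $\nu\circ a$. The last $n$ columns show that
$(\nu\circ a)J^\circ N=O(\|E\|_1)$. Since $DK=TQ+N\nu'DK$, the first $d$ columns
then give
\begin{equation}\label{red2}
AQ=(Q\circ a)\,Da+O(\|E\|_1).
\end{equation}
Hence $|A^{-1}|\le C$ for small $\beta$. In products along an orbit, the factors
$P$ and $Q$ telescope, so that
\begin{align*}
|(A^{[j]})^{-1}|&\le C|(Da^j)^{-1}|+C_j\|E\|_1,\\
|((J^\circ)^{[j]})^{-1}|&\le C|(Da^j)^{-1}|+C|(\lambda^{[j]})^{-1}|+C_j\|E\|_1,
\end{align*}
with $C$ independent of $j$. The left sides of \eqref{R1}--\eqref{R3} are
submultiplicative along orbits. Consequently, for $k_1=ik$, the left sides of
\eqref{rateA} and \eqref{rateJ} are at most $C\mu_1^i+C_{k_1}\|E\|_1$. We choose
first $i$ large and then $\beta$ small.
\end{proof}

From now on $\beta$ is fixed, and $\eps\le\beta$.

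\subsection{The Linearized Equation for the Stable Manifolds}

\begin{lemma}\label{lemL}
Let $u\in\U\cap\X^r$, with $\|u\|_r\le H$. For every $g\in C^0$ with $g^\circ=0$,
there is a unique continuous admissible $\zeta$ such that $\LL_u\zeta=g$. The
operator $g\mapsto\zeta$ is tame.
\end{lemma}

\begin{proof}
The functions $J^{\pm1}$, $\nu$, $\nu'$, $A^{\pm1}$ and $A'$ are tame. So is the
operator $\LL_u$, because $\LL_u\zeta=D\Psi(z_u)(\Delta,\Delta\circ a,\Theta)$. By
Section~\ref{leaves}, it suffices to check the hypotheses of Lemma~\ref{lemcoho},
with $b=a$ and $t=r$, for \eqref{xi} and \eqref{tail}.

In \eqref{xi}, the operator $\ell(\theta)\xi=A(\theta)^{-1}\,\xi\circ\lambda(\theta)$
acts on homogeneous polynomials of degree $i\ge1$, normed by their supremum on
$B$. The function $\ell$ is tame, and
$|\ell_j|\le|(A^{[j]})^{-1}|\,|\lambda^{[j]}|^i$. By the Schwarz lemma,
$|\lambda|\le\kappa_1<1$. Hence \eqref{rateA} gives \eqref{cohorate}.

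In \eqref{tail}, the operator
$\ell(\theta)v=J(\theta,\cdot)^{-1}\,v\circ\Lambda(\theta,\cdot)$ acts on
$\{v\in\mathcal A:v=O(|s|^{L+1})\}$. The composition operator $v\mapsto v\circ w$
is a bounded holomorphic function of $w$ on the set
$\{w(0)=0,\ \sup_B|w|<\delta\}$. So $\ell$ is tame by (I4) and (I2).

To estimate $\ell_j$, write $R^j(\theta,s)=(a^j(\theta),s_j)$ and
$J_j=(J\circ R^{j-1})\cdots(J\circ R)J$. Then
$(\ell_j(\theta)v)(s)=J_j(\theta,s)^{-1}v(s_j)$. The Schwarz lemma gives
\[
|s_j|\le\kappa_1^j|s|,\qquad |v(s_j)|\le(|s_j|/\delta)^{L+1}\sup_B|v| .
\]
Therefore $|\ell_j(\theta)|\,\omega_j^+(\theta)^r\le\sup_{s\ne0}\chi_j(\theta,s)$,
where
\[
\chi_j(\theta,s)=|J_j(\theta,s)^{-1}|\,(|s_j|/|s|)^{L+1}\,\omega_j^+(\theta)^r .
\]
These functions are submultiplicative along the orbits of $R$. (If some $s_j$
vanishes, they vanish from that index on.) Again by the Schwarz lemma,
\[
|J_{k_1}(\theta,s)^{-1}-J_{k_1}(\theta,0)^{-1}|\le C|s|,\qquad
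|s_{k_1}-\lambda^{[k_1]}(\theta)s|\le C|s|^2 .
\]
So \eqref{rateJ} yields $\chi_{k_1}(\theta,s)\le\frac12+C|s|$, and
\[
\chi_{ik_1}\le\prod_{l=0}^{i-1}\big(\tfrac12+C\kappa_1^{l}\big)\le C2^{-i}.
\]
This is \eqref{cohorate} with $k'=ik_1$, for a fixed large $i$.
\end{proof}

\subsection{Estimates for One Iteration}

\begin{lemma}\label{lemstep}
There is $c>0$ with the following property. Let $u\in\X^r$ and $E=\F[u]$ satisfy
\[
\|u-u_0\|_{r_0}\le\beta/2,\qquad\|u\|_r\le H,\qquad H\|E\|_0^\sigma\le c .
\]
Then Algorithm~\ref{alg} is well defined at $u$. The functions $\gamma$ and
$\hat u-u$ are tame, and $\hat E=\F[\hat u]$ satisfies
\begin{equation}\label{step0}
\|\gamma\|_0+\|\hat u-u\|_0\le C\|E\|_0,\qquad\|\hat E\|_0\le C\|E\|_0^2 .
\end{equation}
For $0\le t\le r-1$ we also have
\begin{equation}\label{stept}
\|\hat u-u\|_t\le C_tH^C\|E\|_t,\qquad\|\hat E\|_t\le C_tH^C\|E\|_0\|E\|_t .
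\end{equation}
If $E^\circ=0$, then $K$ and $a$ are unchanged, and \eqref{stept} holds for $t=r$
as well.
\end{lemma}

\begin{proof}
Call a function \emph{small} if it is tame and its supremum is at most
$C\|E\|_0$. By \eqref{small}, a small function has $C^{r_0}$ norm at most $Cc$.
Hence, if $c$ is small enough, all the triples constructed below lie in $\U$. The
error $E=\Psi\circ z_u$ is small, and tame operators preserve smallness.

\emph{Step 1.} Let $\Phi(\vartheta,y)=K(\vartheta)+N(\vartheta)y$, for
$y\in\R^n$, $|y|\le1$. We have
\[
D\Phi(\vartheta,0)=P(\vartheta),\qquad\|D\Phi\|_{r_0-1}\le C,\qquad
\|D\Phi\|_{r-1}\le CH .
\]
By the first two properties and the inverse function theorem, there are radii
$c_1,c_2>0$, independent of $\vartheta$ and $H$, such that $\Phi$ is injective on
the $c_1$-ball around $(\vartheta,0)$, its image contains the $c_2$-ball around
$K(\vartheta)$, and the inverse $\Phi_\vartheta^{-1}$ has derivative bounded by
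$C$. By (I5), $\Phi_\vartheta^{-1}$ is tame on the $c_2$-ball.

Since $f\circ K=K\circ a+E^\circ$, equation \eqref{proj} has the locally unique
solution
\[
(\hat a(\theta),e(\theta))=\Phi_{a(\theta)}^{-1}(f(K(\theta))),
\]
and $\|\hat a-a\|_0+\|e\|_0\le C\|E\|_0$. On a ball of fixed radius around any
$\theta_0$, injectivity shows that this solution equals
$\Phi_{a(\theta_0)}^{-1}\circ f\circ K$, which is tame by (I3) and (I4). So
$\hat a-a$ and $e$ are small.

\emph{Step 2.} The triple $(W,\hat a,\Lambda)$ lies in $\U$. Thus $\hat a$ is a
diffeomorphism, and \eqref{R1} holds for it with $\mu_1$ in place of $\mu$.
Equation \eqref{gamma} is \eqref{coho} with $b=\hat a^{-1}$, $\ell=\lambda\circ b$
and $\eta=e\circ b$. By (I5), $b$ is tame and $\|b\|_{r_0}\le C$. With products
taken over $\hat a$,
\[
\ell_k=\lambda^{[k]}\circ b^k,\qquad Db^k=(D\hat a^k)^{-1}\circ b^k .
\]
So \eqref{R1} is exactly \eqref{cohorate} with $t=r$. By Lemma~\ref{lemcoho},
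$\gamma$ is small, and hence so is $\tilde u-u$. By \eqref{Lip}, $\tilde E$ is
small. Since $\|N\|_1\le C$, formula \eqref{E0} gives
$\|\tilde E^\circ\|_0\le C\|E\|_0^2$.

\emph{Step 3.} By Lemma~\ref{lemL} applied to $\tilde u$, the correction $\zeta$
exists and is small. Let $Z=(\Delta,\Delta\circ\hat a,\Theta)$, so that
$z_{\hat u}=z_{\tilde u}+Z$. Since
$\tilde E+\LL_{\tilde u}\zeta=\tilde E^\circ$, Taylor's formula for $\Psi$ gives
\begin{equation}\label{Ehat}
\hat E=\tilde E^\circ+\int_0^1(1-\tau)D^2\Psi(z_{\tilde u}+\tau Z)[Z,Z]\,d\tau .
\end{equation}
This proves \eqref{step0}.

\emph{Estimates in $C^t$.} Let $t\le r-1$, and let $\Pi$ stand for any quantity
of the form $C_tH^C$. Put $a_\tau=a+\tau(\hat a-a)$. Equation \eqref{proj} can be
written as
\[
S\begin{pmatrix}\hat a-a\\ e\end{pmatrix}=E^\circ,\qquad
S=\Big(\int_0^1DK\circ a_\tau\,d\tau\ \Big|\ N\circ\hat a\Big).
\]
The matrix $S$ is within $C\|E\|_0^{r_0-1}$ of $P\circ a$, so
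$\|S^{-1}\|_0\le C$. Also $\|S\|_t\le\Pi$, and therefore $\|S^{-1}\|_t\le\Pi$. It
follows that $\hat a-a$, $e$ and $\gamma$ have $C^t$ norm at most $\Pi\|E\|_t$.
The identity
\[
W\circ\hat a-W\circ a=\Big(\int_0^1\partial_\theta W\circ a_\tau\,d\tau\Big)(\hat a-a)
\]
gives the same bound for $N\circ\hat a-N\circ a$ and for $z_{\tilde u}-z_u$. Now
$\tilde E-E$ is the product of $z_{\tilde u}-z_u$ with an average of $D\Psi$ over
a segment, and this average is tame. So the same bound holds for $\tilde E$ and,
by Lemma~\ref{lemL}, for $\zeta$ and $Z$. This proves the first half of
\eqref{stept}.

Each term in \eqref{E0}, and the integrand in \eqref{Ehat}, is a tame coefficient
times two factors bounded by $C\|E\|_0$ in $C^0$ and by $\Pi\|E\|_t$ in $C^t$. The
second half of \eqref{stept} follows from (I2).

Finally, if $E^\circ=0$, then $\hat a=a$, $e=\gamma=0$ and $\tilde u=u$.
Lemma~\ref{lemL} gives $\|\zeta\|_r+\|Z\|_r\le\Pi\|E\|_r$, and \eqref{Ehat} gives
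\eqref{stept} for $t=r$.
\end{proof}

\subsection{Convergence of the Iteration}

We will run the algorithm from two different starting points, so we state the
convergence for a general one.

\begin{lemma}\label{lemiter}
For every $M'\ge1$ there is $\eps'>0$ with the following property. Let
$v_0\in\X^r$ satisfy
\[
\|v_0-u_0\|_{r_0}\le\beta/4,\qquad\|v_0\|_r\le M',\qquad\|\F[v_0]\|_0\le\eps' .
\]
Then parts \textup{(a)--(c)} of Theorem~\ref{main} hold for the iterates $v_j$ of
$v_0$, with constants depending also on $M'$, and the limit $v_*$ lies in $\U$. If
$\F[v_0]^\circ=0$, then $v_*$ has the same $K$ and $a$ as $v_0$, it belongs to
$\X^r$, and \textup{(c)} holds for $t=r$ as well.
\end{lemma}

\begin{proof}
Let $\eps_j=\|\F[v_j]\|_0$. As long as Lemma~\ref{lemstep} applies, it gives a
constant $C_1\ge1$ such that $\eps_{j+1}\le C_1\eps_j^2$ and
\begin{equation}\label{growth}
\|v_j\|_r\le H_j:=M'C_1^j,\qquad \eps_j\le(C_1\eps_0)^{2^j}.
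\end{equation}
By \eqref{small}, it also gives
$\|v_{j+1}-v_j\|_t\le C_tH_j\eps_j^{1-t/r}$. The sum
$\sum_jH_j(C_1\eps')^{\sigma2^j}$ tends to $0$ with $\eps'$. So, for small
$\eps'$, the conditions $H_j\eps_j^\sigma\le c$ and $\|v_j-u_0\|_{r_0}\le\beta/2$
hold for all $j$, by induction. This proves (a).

We may assume $2C_1\eps'\le\frac12$. For $t<r$,
\[
\sum_{i\ge j}\|v_{i+1}-v_i\|_t\le
C_t(2C_1\eps_0)^{(1-t/r)2^j}\sum_{i\ge0}H_i\,2^{-(1-t/r)2^i},
\]
and the last series converges. The limit lies in $\U$, and it is a solution by
\eqref{Lip}. This proves (b).

For every $t$ for which \eqref{stept} holds at all steps,
\[
\|v_{j+1}-v_j\|_t\le C_tH_j^C\Big(\prod_{i<j}C_tH_i^C\eps_i\Big)\|\F[v_0]\|_t
\le C_t^{\,j^2+1}\,2^{-2^j}\|\F[v_0]\|_t .
\]
The right side is summable, which proves (c). If $\F[v_0]^\circ=0$, then $K$ and
$a$ never change, so $\F[v_j]^\circ=0$ for all $j$, and we may take $t=r$.
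\end{proof}

Taking $v_0=u_0$ and $M'=M$ proves parts (a)--(c) of Theorem~\ref{main}.

\subsection{Regularity of the Limit}

It remains to prove (d). We treat first the torus and then the leaves.

\begin{lemma}\label{lemK}
The maps $K_*$ and $a_*$ are of class $C^r$, and $\|K_*\|_r+\|a_*\|_r\le C$.
\end{lemma}

\begin{proof}
Here a subscript $j$ refers to the iterate $u_j$. We have
$K_{j+1}=K_j+N_j\gamma_j$. Because $\nu_jN_j=0$, the derivative of $\gamma_j$ does
not appear in
\[
Q_{j+1}-Q_j=(\nu_{j+1}-\nu_j)\,DK_{j+1}+\nu_j\,(DN_j)\,\gamma_j .
\]
The functions $\nu_{j+1}-\nu_j$ and $\gamma_j$ are tame, with $H=H_j$, and bounded
by $C\eps_j$. By \eqref{small}, their $C^{r-1}$ norms are at most
$CH_j\eps_j^{1/r}$. The other factors have $C^{r-1}$ norm at most $CH_j$. Hence
\[
\|Q_{j+1}-Q_j\|_{r-1}\le CH_j^3\eps_j^{1/r},
\]
which is summable by \eqref{growth}. Since $u_j\to u_*$ in $C^1$, we conclude that
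$Q_*\in C^{r-1}$ and $\|Q_*\|_{r-1}\le C$.

We now drop the subscript $*$. Define the continuous $n\times d$ matrix function
$Y=\nu'\,DK\,Q^{-1}$. Then
\begin{equation}\label{DK}
DK=(T+NY)\,Q .
\end{equation}
Insert this in $J^\circ DK=(DK\circ a)\,Da$, and use
$J^\circ N=(N\circ a)\lambda$. Multiplying by $\nu\circ a$ and by $\nu'\circ a$,
we obtain
\begin{equation}\label{Yeq}
Da=(Q\circ a)^{-1}AQ,\qquad Y\circ a=(\lambda Y+A')A^{-1}.
\end{equation}
The second equation is \eqref{coho}, with $b=a^{-1}$,
$\ell Y=(\lambda\circ b)\,Y(A\circ b)^{-1}$ and $\eta=(A'A^{-1})\circ b$. These
data involve no derivative of $u$ with respect to $\theta$. By part (b), they are
bounded in $C^{\max(r_0,r-1)}$. Moreover
\[
|\ell_{k_1}|\le\big(|\lambda^{[k_1]}|\,|(A^{[k_1]})^{-1}|\big)\circ b^{k_1},\qquad
\max(1,|Db^{k_1}|)=\omega_{k_1}^-\circ b^{k_1},
\]
so \eqref{rateA} gives \eqref{cohorate} with $t=r-1$. By Lemma~\ref{lemcoho},
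including its uniqueness statement, $Y\in C^{r-1}$ and $\|Y\|_{r-1}\le C$. Then
\eqref{DK} and the first equation in \eqref{Yeq} show that $DK$ and $Da$ belong to
$C^{r-1}$, with norms at most $C$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We attach the initial leaves to the exact torus, setting
\[
v_0=\big(K_*+(W_0-K_0),\ a_*,\ \Lambda_0\big).
\]
Then $\F[v_0]^\circ=0$. By Lemma~\ref{lemK}, $\|v_0\|_r\le M'$, with $M'$
independent of $\eps$. By (b) and \eqref{Lip},
$\|v_0-u_0\|_{r_0}\le C\eps^\sigma$ and $\|\F[v_0]\|_0\le C\eps$. After decreasing
$\eps_*$, Lemma~\ref{lemiter} gives a solution $v_*\in\U\cap\X^r$ with torus $K_*$
and internal dynamics $a_*$, such that $\|v_*\|_r\le C$ and
$\|v_*-v_0\|_0\le C\eps$.

We claim that $u_*=v_*$. In both runs of the algorithm, the pair $(W-K,\Lambda)$
starts at $(W_0-K_0,\Lambda_0)$ and changes only by admissible corrections. So
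$u_*$ and $v_*$ differ by an admissible $\zeta$, with $\|\zeta\|_0\le C\eps$. Both
are solutions with the same $a$, so Taylor's formula for $\Psi$ gives
$\|\LL_{v_*}\zeta\|_0\le C\|\zeta\|_0^2$. By Lemma~\ref{lemL},
\[
\|\zeta\|_0\le C\|\zeta\|_0^2\le C\eps\|\zeta\|_0 .
\]
Hence $\zeta=0$ if $\eps_*$ is small. Thus $u_*\in\X^r$ and $\|u_*\|_r\le C$.
Hypotheses (H1)--(H3) hold for $u_*$ by Lemma~\ref{lemU}.
\end{proof}

\appendix
\section{Scope and Optimality of the Theorem}\label{appendix}

\subsection{Normally Attracting Circles}

For $d=1$, the bunching condition \eqref{R2} is automatic when $r$ is close to
$1$. This has the following consequence.

\begin{proposition}\label{all}
Let $f$ be an analytic diffeomorphism, and let $\mathcal K$ be an embedded
invariant $C^1$ circle. Assume that there is a continuous invariant splitting
$T\mathcal K\oplus E^s$ along $\mathcal K$, with $E^s$ trivial, such that for some
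$k$
\[
\big|Df^k|_{E^s}\big|<\min\big(1,\big|Df^k|_{T\mathcal K}\big|\big)
\quad\text{at every point of }\mathcal K .
\]
Then, for some $r>1$ and $L\ge1$, equation \eqref{inv} has a solution that
satisfies Condition~$(r)$ and $K(\T)=\mathcal K$. If $n=1$ and $|\det Df|<1$ on
$\mathcal K$, one can take $L=1$.
\end{proposition}

By Theorem~\ref{main}, the algorithm then converges quadratically from every guess
in a bounded subset of $\X^r$ that is close enough to this solution in $C^0$.

\begin{proof}
We use the invariant section theorem \cite[Section 3]{HPS},
\cite[Section 3]{PSW}. Suppose that a map of a disc bundle into itself covers a
diffeomorphism $b$ of a compact manifold, and contracts the fiber over $\theta$ by
a factor $c(\theta)$, with $\sup c<1$. Then it has a unique continuous invariant
section. The section is H\"older continuous if the map is. It is $C^1$ if the map
is $C^1$ and $\sup c(\theta)|Db(\theta)^{-1}|<1$.

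For large $k$, the bundle $T\mathcal K$ is the invariant section of the graph
transform induced by $Df^k$. So it is H\"older, and a constant speed
parameterization $K$ and the map $a=K^{-1}\circ f\circ K$ have H\"older
derivatives. The bundle $E^s$ is the invariant section of the graph transform
induced by $Df^{-k}$, which covers $a^{-k}$. Its contraction factor is at most
$C\big|Df^k|_{E^s}\big|/|Da^k|$, so the condition for $C^1$ regularity is
$C\big|Df^k|_{E^s}\big|<1$. This holds for large $k$. The derivative of the
section is invariant under the differentiated graph transform, an affine fiber
contraction with H\"older coefficients, so it is H\"older.

Thus, for some $r>1$, we have $K,a\in C^r$ and a $C^r$ frame $N$ of $E^s$, with
$(Df\circ K)N=(N\circ a)\lambda$. For $r=d=1$, the left sides of \eqref{R1} and
\eqref{R2} coincide, and they are less than $1$ for large $k$. After decreasing
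$r>1$, both inequalities hold, and then \eqref{R3} holds for large $L$. If $n=1$
and $|\det Df|<1$, then $\lambda^{[k]}Da^k\to0$ uniformly, so we can obtain
\eqref{R3} with $L=1$ in the same way.

Let $G=\sum_{j<k}(\lambda^{[j]})^\top\lambda^{[j]}$. Then
$\lambda^\top(G\circ a)\lambda<G$. Replacing $N$ by $NG^{-1/2}$, and $k$ by a
large multiple, we may also assume $\|\lambda\|_0<1$.

Take $\delta=1$ and any $C^r$ complement $T$ of $N$. Consider
\[
\mathcal G(\tau,V,\Lambda)=\int_0^1Df(K+x\tau V)\,V\,dx-V\circ(a,\Lambda),
\]
where $(V,\Lambda)$ differs from $(Ns,\lambda s)$ by a small admissible $C^r$
correction. Since $a$ is fixed, (I4) shows that $\mathcal G$ is an analytic map
into $\{g\in C^r:g^\circ=0\}$. It vanishes at $(0,Ns,\lambda s)$. Its derivative
in $(V,\Lambda)$ there is the operator of Section~\ref{leaves} for the triple
$(K+Ns,a,\lambda s)$, with $J$ replaced by $J^\circ$. Now \eqref{red1} and
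\eqref{red2} hold without error, so \eqref{rateA} and \eqref{rateJ} hold, and the
proof of Lemma~\ref{lemL} shows that this derivative is invertible in $C^r$. The
implicit function theorem gives zeros $(V_\tau,\Lambda_\tau)$ of $\mathcal G$ for
small $\tau>0$. The triple $(K+\tau V_\tau,a,\Lambda_\tau)$ solves \eqref{inv}
and satisfies Condition~$(r)$.
\end{proof}

\subsection{Sharpness of the Rate Condition}

Let $d=n=L=1$ and $\delta=1$. Both halves of \eqref{R2d} are needed, and neither
can be relaxed to a bound larger than $1$.

\begin{proposition}
Let $r>1$ and $\bar\mu>1$, and choose a sign $\pm$. There are an analytic triple
$u_0$ and analytic maps $f_\tau$ of $\T\times\R$ with the following properties,
for small $\tau>0$. Hypotheses \textup{(H1), (H2), (H4)} hold uniformly in $\tau$,
the error of $u_0$ is $O(\tau)$ in every $C^t$, and
\[
|\lambda_0|(\omega_1^\pm)^r\le\bar\mu,\qquad|\lambda_0|(\omega_1^\mp)^r<1 .
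\]
However, $f_\tau$ has no solution $u\in\X^r$ with $\|u-u_0\|_1\le\frac12$.
\end{proposition}

\begin{proof}
We use a series of Weierstrass type, as in \cite[Section 6.2]{YLa}. Let $b$ be
the circle diffeomorphism with $b(0)=0$ and
$b'(x)=1+\frac1{10}(\cos2\pi x+\cos4\pi x)$. Then
$\frac{71}{80}\le b'\le b'(0)=\frac65$. Choose a non-integer $r_*\in(1,r)$ and put
$\lambda_0=(\frac65)^{-r_*}$. If $r_*$ is close to $r$, then
$\lambda_0(\frac65)^r\le\bar\mu$ and $\lambda_0(\frac{80}{71})^r<1$. Let
$\eta(x)=\sin^{2p}\pi x$, with $p$ an integer and $2p>r$. The unique bounded
solution of $\phi=\lambda_0\,\phi\circ b+\eta$ is
\[
\phi=\sum_{j\ge0}\lambda_0^j\,\eta\circ b^j .
\]

We claim that $\phi\notin C^r$. Since
$0\le\eta(b^j(x))\le\min\big(1,(\pi(\frac65)^j|x|)^{2p}\big)$, summation gives
$0\le\phi(x)\le C|x|^{r_*}$. If $\phi$ were $C^r$, its derivatives at $0$ up to
order $\lfloor r_*\rfloor$ would vanish, and we would have
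$\phi(x)=o(|x|^{r_*})$. But for small $x_0>0$, the points $x_j=b^{-j}(x_0)$
satisfy $0<x_j\le C(\frac65)^{-j}$. Hence
$\phi(x_j)\ge\lambda_0^j\eta(x_0)\ge cx_j^{r_*}$, a contradiction.

In both examples below, $W_0(\theta,s)=(\theta,s)$ and $\Lambda_0=\lambda_0s$.
Suppose that $u\in\X^r$ is a solution with $\|u-u_0\|_1\le\frac12$. The first
component of $K$ is then a $C^r$ diffeomorphism. After reparameterizing $\theta$,
we may assume that it is the identity. Write the second component of $W$ as
$w_0+w_1s+w_2s^2+\cdots$. The $w_i$ are $C^r$, $|w_0|\le\frac12$ and
$w_1\ge\frac12$.

For the sign $-$, take $a_0=b^{-1}$ and
$f_\tau(x,y)=\big(b^{-1}(x),\ \lambda_0y+\tau\eta(b^{-1}(x))\big)$. At $s=0$, the
invariance equation gives $a=b^{-1}$ and $w_0=\lambda_0\,w_0\circ b+\tau\eta$. So
$w_0=\tau\phi$, which is not $C^r$.

For the sign $+$, take $a_0=b$ and
$f_\tau(x,y)=\big(b(x),\ \lambda_0(y-\tau\eta(x)y^2)\big)$. At $s=0$ we get $a=b$
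and $|w_0\circ b|\le\lambda_0(1+\tau)|w_0|$, so $w_0=0$. The terms of order $1$
and $2$ in $s$ give
\[
\lambda_0w_1=(w_1\circ b)\lambda,\qquad
\lambda_0(w_2-\tau\eta w_1^2)=(w_2\circ b)\lambda^2 .
\]
Hence $\psi=w_2/w_1^2$ satisfies $\psi=\lambda_0\,\psi\circ b+\tau\eta$. So
$\psi=\tau\phi$, which is again a contradiction.
\end{proof}

\subsection{Sharpness of the Error Bound}\label{exponent}

Let $f(x,y)=(x,y/2)$ on $\T\times\R$. For $q\in\mathbb N$, take
\[
W_0(\theta,s)=(\theta,\ s+q^{-r}\sin2\pi q\theta),\qquad a_0=\mathrm{id},\qquad
\Lambda_0=s/2 .
\]
Condition~$(r)$ holds with condition numbers independent of $q$, and
$\|\F[u_0]\|_t$ is comparable to $q^{t-r}$ for $0\le t\le r$. For any solution
$u_*$ with $a_*$ surjective, the second component $w_0$ of $K_*$ satisfies
$w_0\circ a_*=w_0/2$, so it vanishes. Therefore
\[
\|u_*-u_0\|_t\ge c\,q^{t-r}\ge c\,\eps^{1-t/r}.
\]
Thus the exponent $1-t/r$ in Theorem~\ref{main}(b) cannot be increased for $j=0$,
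and the norm on the right side of (c) cannot be replaced by a lower one. For
$r=m+2$, the ratio $\|u_*-u_0\|_m/\|\F[u_0]\|_{m-2}$ is at least $cq^2$, so it is
not bounded in terms of the condition numbers.

\end{document}
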